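\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\VF}{\operatorname{VF}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Confluent Jet Interpolation]{Confluent Jet Interpolation for Stein manifolds with the Density Property}
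\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Oka principle for interpolation by holomorphic families of automorphisms of a Stein manifold with the density property, along any complex subspace which is finite over the Stein parameter manifold. The interpolation points may move, branch and collide, and their number and multiplicities may jump and be unbounded. The only obstruction to a null-homotopic solution is topological and of first order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The automorphism group $\Aut(X)$ of a Stein manifold $X$ with the density property is rarely known explicitly, and one way to measure its size is by the interpolation problems it can solve. Interpolation of jets by automorphisms goes back to Forstneri\v c \cite{F-Interpolation} for $X=\C^n$, $n>1$, and to Varolin \cite{VarolinII} for general $X$.

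When the data depend holomorphically on a point of a Stein manifold $W$, a topological obstruction appears. Kutzschebauch and Ramos-Peon \cite{K-R} treated families of points, and Ugolini \cite{Ugolini} families of jets in $\C^n$; see \cite{AHKS} for a symplectic version. The result closest to ours is due to Ramos-Peon and Ugolini \cite[Theorem 2]{RPU}. Fix $N$ distinct points of $X$, and let $Y$ be the manifold of $N$-tuples of nondegenerate $k$-jets at these points with distinct images. They prove that a holomorphic map $W\to Y$ is realized by a null-homotopic holomorphic family of automorphisms if and only if it is null-homotopic.

In all of these results the points stay apart, and neither their number nor the order of the jets depends on the parameter. We remove these restrictions. The interpolation condition will be given by an arbitrary coherent ideal on $W\times X$ whose zero set is proper over $W$.

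\begin{definition}
A closed complex subspace $Z\subset W\times X$, not necessarily reduced, is \emph{finite over $W$} if the projection $\pi:Z\to W$ is proper. Its fibers $Z_w\subset X$, with their natural nonreduced structure, are then supported on finite sets. A \emph{holomorphic embedding} of $Z$ is a holomorphic map $\gamma:Z\to X$ such that every restriction $\gamma^w:Z_w\to X$ is injective on points and on the Zariski tangent spaces $T_xZ_w$.
\end{definition}

Equivalently, $(\pi,\gamma):Z\to W\times X$ is a closed embedding. The projection $\iota:Z\to X$ is an example. For a holomorphic family $F:W\to\Aut(X)$, $w\mapsto F^w$, we write $F\gamma$ for the embedding $z\mapsto F^{\pi(z)}(\gamma(z))$. To interpolate $\gamma$ is to solve $F\iota=\gamma$.

The topological counterpart of an embedding is a $C^1$ field in the sense of Whitney along the fibers. Realize $X$ as a closed submanifold of some $\C^m$, and denote by $|Z|$ the underlying set of $Z$. Let $\Sigma\subset W\times X\times X\times\C^m$ consist of all $(w,x,y,v)$ with $x,y\in|Z_w|$ and $|v|=1$ such that
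\[
v=\frac{y-x}{|y-x|}\ \text{ if } x\ne y,\qquad v\in T_xZ_w\ \text{ if } x=y.
\]

\begin{definition}\label{def:formal}
A \emph{formal embedding} of $Z$ is a pair $\bh=(h,\lambda)$, consisting of a continuous map $h:|Z|\to X$ and complex linear maps $\lambda_{w,x}:T_xZ_w\to T_{h(w,x)}X$, such that the difference quotient
\[
D\bh(w,x,y,v)=
\begin{cases}
\big(h(w,y)-h(w,x)\big)/|y-x| & \text{if } x\neq y,\\
\lambda_{w,x}(v) & \text{if } x=y
\end{cases}
\]
is a continuous map $\Sigma\to\C^m\setminus\{0\}$. In a homotopy $\bh_\tau$ of formal embeddings we require $h_\tau$ and $D\bh_\tau$ to be continuous in all variables.
\end{definition}

A holomorphic embedding $\gamma$ induces the formal embedding $(\gamma,d\gamma^w)$. We can now state our result.

\begin{theorem}\label{main}
Let $W$ be a Stein manifold, $X$ a Stein manifold with the density property, and $Z\subset W\times X$ a closed complex subspace which is finite over $W$. Then every formal embedding of $Z$ is homotopic to a holomorphic one. For two holomorphic embeddings $\gamma_0,\gamma_1$ of $Z$, the following are equivalent:
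\begin{enumerate}[\rm (a)]
\item there is a holomorphic map $F:\C\times W\to\Aut(X)$ with $F^{0,\cdot}=\Id$ and $F^{1,\cdot}\gamma_0=\gamma_1$ on the complex space $Z$;
\item there is a continuous map $F:W\to\Aut(X)$, homotopic to the constant map $\Id$, with $F^w\circ\gamma_0^w=\gamma_1^w$ for all $w\in W$;
\item $\gamma_0$ and $\gamma_1$ are homotopic through formal embeddings.
\end{enumerate}
\end{theorem}

Thus holomorphic embeddings of $Z$, modulo holomorphic families of automorphisms homotopic to the identity, correspond bijectively to homotopy classes of formal embeddings.

The theorem of \cite{RPU} follows by taking $\gamma_0=\iota$ and $Z=W\times B$, where $B$ is the $k$-th infinitesimal neighborhood of $N$ points. In general $Z$ may be a branched cover of $W$, it may have components lying over proper subvarieties, and it may prescribe derivatives in $w$ as well as in $x$. No bound on the length $\dim_\C\hol(Z_w)$ of the fibers is assumed. Since $Z$ need not project onto $W$, the theorem also applies to any Stein parameter space, reduced or not, which embeds in a Euclidean space.

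For $X=\C^n$ the homotopy condition in (b) can be dropped, and in low dimensions there is no obstruction at all.

\begin{corollary}\label{cor}
Let $W$ be a Stein manifold, let $Z\subset W\times\C^n$, $n>1$, be finite over $W$, and let $\gamma_0,\gamma_1$ be holomorphic embeddings of $Z$. There is a holomorphic $F:W\to\Aut(\C^n)$ with $F\gamma_0=\gamma_1$ if and only if there is a continuous one with $F^w\circ\gamma_0^w=\gamma_1^w$ for all $w$. This is always the case if
\[
\dim Z+\max(e,1)\le n,\qquad\text{where } e=\max\dim T_xZ_w .
\]
\end{corollary}

For instance, the last condition holds for every smooth curve $Z$, however it branches over $W$.

As in \cite{K-R,RPU}, we first apply an Oka principle to the interpolation data and then use Anders\'en--Lempert theory. The steps are as follows:
\begin{enumerate}[(i)]
\item over a relatively compact part of the base, enlarge $Z$ to a finite subspace $Z'$ which is flat;
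\item show that the maps $Z'_w\to X$ which embed the smaller space $Z_w$ form an elliptic submersion;
\item use these submersions to replace the homotopy in (c) by an entire curve of holomorphic embeddings;
\item lift this curve to $\Aut(X)$, exactly along $Z$, on larger and larger compact sets.
\end{enumerate}

The new difficulty is that nothing plays the role of the manifold $Y$. For example, let $W=X=\C^2$ and let $Z$ be the union of the planes $\{x=0\}$ and $\{x=w\}$, which describes two colliding points. The embeddings of $Z_w$ form a manifold of dimension $4$ if $w\ne0$. The fiber $Z_0$ is the first infinitesimal neighborhood of the origin, and its embeddings form a manifold of dimension $6$. These manifolds cannot be the fibers of a submersion over $W$. Step (i) removes the jump in dimension. In step (ii) it is essential to impose no injectivity on the added part of $Z'$, since that could create new topological obstructions.

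Section \ref{sec:setup} contains steps (i) and (ii). Section \ref{sec:local} provides the approximation needed for (iv), and the proof is completed in Section \ref{sec:proof}. In Section \ref{sec:disc} we discuss the hypotheses and a question which we leave open.

\section{Notation and set up}\label{sec:setup}

Throughout, $X$ is a connected Stein manifold of positive dimension with the \emph{density property} \cite{Varolin1}: the complete holomorphic vector fields generate a dense Lie subalgebra of the algebra $\VF(X)$ of all holomorphic vector fields. The bracket of two complete fields is a limit of differences of complete fields, so finite sums of complete fields are already dense. We fix a Stein neighborhood $\mathcal T$ of $X$ in $\C^m$ and a holomorphic retraction $\rho:\mathcal T\to X$.

With the compact-open topology, $\Aut(X)$ is a completely metrizable topological group. A map $F:S\to\Aut(X)$ is \emph{holomorphic} if $(s,x)\mapsto F^s(x)$ is.

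The letter $S$ stands for a Stein manifold; later it will be $W$ or $\C\times W$. Let $Z$ be finite over $S$. For an open set or a subvariety $U\subset S$, we write $Z_U$ for the complex space $\pi^{-1}(U)$. The sheaf $\pi_*\hol_Z$ is coherent, so the length of $Z_s$ is locally bounded. Spaces of sections of coherent sheaves, in particular $\hol(Z_U)$, carry their canonical Fr\'echet topology. For a Stein open set $U$, the space $\hol(Z_U)$ is a quotient of $\hol(U\times\C^m)$, and convergent sequences lift to convergent sequences. Convergence of holomorphic maps on $Z$ always refers to this topology.

We use two known results. The first is the ellipticity of the jet manifold, proved by Ramos-Peon and Ugolini.

\begin{lemma}\label{lem:span}
For every $d\ge1$ there are complete fields $\theta_1,\dots,\theta_\ell\in\VF(X)$ whose restrictions span the vector space $H^0(B,TX|_B)$ for every subspace $B\subset X$ of length at most $d$.
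\end{lemma}

\begin{proof}
By \cite[Lemma 7 and the paragraph following its proof]{RPU}, there are finitely many complete fields whose $d$-jets span all $d$-jets of vector fields at every $d$-tuple of distinct points. The space $B$ lies in the $d$-th infinitesimal neighborhood of such a tuple.
\end{proof}

In particular $X$ is an Oka manifold. The second result is Gromov's Oka principle \cite{Gromov}. A \emph{dominating spray} on a holomorphic submersion $\mathcal Y\to S$ is a fiber preserving holomorphic map $\sigma:\mathcal Y\times\C^r\to\mathcal Y$ such that $\sigma(y,0)=y$ and the differential of $\sigma(y,\cdot)$ at $0$ maps onto the tangent space of the fiber.

\begin{theorem}[{\cite[Theorem 1.4]{FP}, \cite[Theorem 1.1]{F-Strat}}]\label{oka}
Let $S$ be a Stein manifold.
\begin{enumerate}[\rm (a)]
\item Let $\mathcal Y\to S$ be a holomorphic submersion which has a dominating spray over a neighborhood of each point of $S$. Let $Q\subset S$ be compact and $\hol(S)$-convex, $S_0\subset S$ a closed subvariety, and $f_0$ a continuous section which is holomorphic near $Q\cup S_0$. Then there is a homotopy of continuous sections $f_\tau$, fixed on $S_0$ and arbitrarily close to $f_0$ on $Q$, with $f_1$ holomorphic.
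\item Let $V\subset S$ be a closed complex subspace, and let $f_0$ be a continuous map from $S$ to an Oka manifold which is holomorphic near $|V|$. Then $f_0$ is homotopic, relative to $|V|$, to a holomorphic map $f_1$ with $f_1|_V=f_0|_V$.
\end{enumerate}
\end{theorem}

We now collect some elementary facts about Definition \ref{def:formal}. If $u(s,x)$ is continuous on an open subset of $S\times\C^m$ and holomorphic in $x$, then for $y$ near $x$ its difference quotient equals
\begin{equation}\label{eq:D}
\int_0^1 d_xu\big(s,x+\tau(y-x)\big)v\,d\tau ,
\end{equation}
which is continuous. Applying this to local defining functions of $Z$ shows that $\Sigma$ is closed. Hence $\Sigma$ is proper over $S$; we denote its fibers by $\Sigma_s$.

Call $\bk=(k,\kappa)$ a \emph{formal map} if it is as in Definition \ref{def:formal}, except that it takes values in $\C^m$ and $D\bk$ may vanish. Formal maps form a module over the continuous functions on $S$. By \eqref{eq:D}, each $u\in\hol(Z)^m$ induces a formal map, which depends continuously on $u$. Put
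\[
\|\bk\|_s=\max_{|Z_s|}|k|+\max_{\Sigma_s}|D\bk|,
\]
with $\max\emptyset=0$. By properness, this is upper semicontinuous in $s$.

\begin{lemma}\label{lem:stable}
If a formal map $\bk$ takes values in $\mathcal T$, then $\rho\circ\bk=(\rho\circ k,d\rho\circ\kappa)$ is a formal map, depending continuously on $\bk$. For every formal embedding $\bh$ there is a continuous function $\varepsilon:S\to(0,\infty)$ such that $\|\bk-\bh\|_s<\varepsilon(s)$ implies that $k(|Z_s|)\subset\mathcal T$ and that $D(\rho\circ\bk)$ has no zero on $\Sigma_s$.
\end{lemma}

\begin{proof}
By Hefer's lemma, $\rho(b)-\rho(a)=\beta(a,b)(b-a)$ for a holomorphic matrix function $\beta$ on $\mathcal T\times\mathcal T$, and $\beta(a,a)=d\rho_a$. Therefore
\[
D(\rho\circ\bk)(s,x,y,v)=\beta\big(k(s,x),k(s,y)\big)\,D\bk(s,x,y,v),
\]
which proves the first assertion. For $\bk=\bh$ this expression equals $D\bh\neq0$. As $|Z|$ and $\Sigma$ are proper over $S$, a constant $\varepsilon$ works over each compact subset of $S$, and the second assertion follows.
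\end{proof}

A subspace $Z'$ which is finite over a manifold $U$ is \emph{flat} if $\pi_*\hol_{Z'}$ is locally free. The next lemma is step (i).

\begin{lemma}\label{lem:envelope}
Let $M$ be a Stein manifold, $Z\subset S\times M$ finite over $S$, and $U\Subset S$ open. Then $Z_U$ is contained in a closed complex subspace $Z'\subset U\times M$ which is finite and flat over $U$.
\end{lemma}

\begin{proof}
Let $q=\dim M$. By a theorem of Bishop \cite{Bishop} (see also \cite[Section VII.C]{GR}), there is a holomorphic map $p=(p_1,\dots,p_q):M\to\C^q$ such that all connected components of preimages of compact sets are compact.

Choose a Stein open set $U_1$ with $U\Subset U_1\Subset S$. By Cartan's Theorems A and B, $\hol(Z_{U_1})$ is a finitely generated $\hol(U_1)$-module, so each of its elements is integral over $\hol(U_1)$. Hence there are monic polynomials $P_i(s,\cdot)$, with coefficients in $\hol(U_1)$, such that $P_i(s,p_i(\mu))=0$ on $Z_{U_1}$; here $\mu$ denotes the variable in $M$. Let $B\subset\C^q$ be an open ball containing all $\zeta$ which satisfy
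\begin{equation}\label{eq:roots}
P_1(s,\zeta_1)=\dots=P_q(s,\zeta_q)=0
\end{equation}
for some $s\in\overline U$. The equations \eqref{eq:roots} define a subspace $V\subset U\times B$ which is finite and flat over $U$, a basis being given by the monomials $\zeta^\alpha$ with $\alpha_i<\deg P_i$.

Let $M_B$ be the union of the finitely many components of $p^{-1}(B)$ which meet the projection to $M$ of the compact set $\pi^{-1}(\overline U)$. These components are relatively compact, so $p:M_B\to B$ is proper, and hence finite. A finite map between manifolds of equal dimension is flat. Thus the preimage $Z'$ of $V$ in $U\times M_B$ is finite and flat over $V$, and so over $U$. It contains $Z_U$, and it is closed in $U\times M$ because it is proper over $U$.
\end{proof}

We turn to step (ii). Let $U$ be a Stein manifold and let $Z\subset U\times X$ be finite over $U$. Suppose that $Z$ is embedded, over $U$, as a closed subspace of a space $Z'$ which is finite and flat over $U$. Let $A\to U$ be the holomorphic vector bundle with fibers $A_s=\hol(Z'_s)$. A point $f\in A_s^m$ is a holomorphic map $Z'_s\to\C^m$. More generally, for a complex manifold $P$ over $U$, holomorphic maps $P\to A^m$ over $U$ correspond to holomorphic maps $P\times_UZ'\to\C^m$.

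A local holomorphic frame of $A$ restricts to holomorphic functions on $Z$. Hence $f$ and $D(f|_{Z_s})$ depend continuously on $f\in A^m$ and on the point of evaluation, and continuous sections of $A^m$ induce formal maps on $Z$. Set
\[
\mathcal Y=\{f\in A_s^m:\ s\in U,\ f\text{ maps } Z'_s\text{ to }X,\ f|_{Z_s}\text{ is an embedding}\}.
\]

\begin{lemma}\label{lem:elliptic}
The set $\mathcal Y$ is a complex submanifold of $A^m$, and $\mathcal Y\to U$ is a submersion. Over every open set $U_1\Subset U$ it has a dominating spray $\sigma(f,z,a)$, $(z,a)\in\C^\ell\times\C^{\ell r}$, of the form
\begin{equation}\label{eq:spray}
\sigma(f,z,a)=\phi_1^{b_1}\circ\dots\circ\phi_\ell^{b_\ell}(f),\qquad b_i=z_i+\sum_{j=1}^r a_{ij}e_j .
\end{equation}
Here the $\phi_i$ are flows of complete fields on $X$, and the $e_j\in\hol(Z'_{U_1})$ restrict to zero on $Z$.
\end{lemma}

In \eqref{eq:spray} the times $b_i$ are functions on $Z'_s$, so $\sigma(f,z,a)$ is again a holomorphic map $Z'_s\to X$.

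\begin{proof}
The maps $f$ with $f(|Z'_s|)\subset\mathcal T$ form an open subset of $A^m$. On this subset, $f\mapsto\rho\circ f$ is a holomorphic retraction onto the set of maps to $X$. The image of a holomorphic retraction is a submanifold, and it projects submersively to $U$ because the retraction preserves fibers. The condition that $D(f|_{Z_s})$ have no zero on $\Sigma_s$ is open, since $\Sigma$ is proper over $U$. This proves the first assertion. The tangent space to the fiber at $f$ is $E=H^0(Z'_s,f^*TX)$.

Let $d\geq 1$ bound the length of $Z_s$ for $s\in U_1$, and let $\phi_i$ be the flows of the fields $\theta_i$ from Lemma \ref{lem:span}. Let $e_1,\dots,e_r$ generate the kernel of $\pi_*\hol_{Z'}\to\pi_*\hol_Z$ over $U_1$ as a sheaf of $\hol_{U_1}$-modules. On $Z_s$ the times $b_i$ are constant. So the restriction of $\sigma(f,z,a)$ to $Z_s$ is $f|_{Z_s}$ followed by an automorphism of $X$, and $\sigma$ takes values in $\mathcal Y$.

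The partial derivatives of $\sigma$ at $(z,a)=0$ are $\theta_i\circ f$ and $e_j\,(\theta_i\circ f)$. The $e_j$ span the ideal $J$ of $Z_s$ in $A_s$ over $\C$, and the $\theta_i\circ f$ generate the $A_s$-module $E$ by Nakayama's lemma. Hence the $e_j\,(\theta_i\circ f)$ span $JE$. Finally, $E/JE=H^0(Z_s,f^*TX)$ is spanned by the $\theta_i\circ f$, because $f$ embeds $Z_s$ as a subspace of length at most $d$.
\end{proof}

\section{Local approximation}\label{sec:local}

We first solve the interpolation problem exactly for embeddings close to $\iota$.

\begin{lemma}\label{lem:small}
Let $Z\subset S\times X$ be finite over $S$, let $U\Subset S$ be open, and let $\eta_\nu:Z\to X$ be holomorphic maps converging to $\iota$. For large $\nu$ there are holomorphic maps $P_\nu:U\to\Aut(X)$ with $P_\nu\iota=\eta_\nu$ on $Z_U$ and $P_\nu\to\Id$.
\end{lemma}

\begin{proof}
Choose Stein open sets with $U\Subset U_1\Subset U_2\Subset S$. Take $Z'\subset U_2\times X$ from Lemma \ref{lem:envelope}, and let $\iota':Z'\to X$ be the projection. The restriction $\hol(Z')\to\hol(Z_{U_2})$ is surjective, hence open. So the $\eta_\nu$ extend to maps $\eta_\nu':Z'\to\C^m$ converging to $\iota'$. For large $\nu$, the maps $\rho\circ\eta'_\nu$ are holomorphic sections of $\mathcal Y$ over $U_1$, and they converge to the section $\iota'$.

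The kernel of the differential of $\sigma(\iota'(s),\cdot)$ at $0$ is a subbundle of a trivial bundle over $U_1$. Since $U_1$ is Stein, it has a holomorphic complement. On this complement, $\sigma$ maps a neighborhood of the zero section biholomorphically onto a neighborhood of $\iota'(U_1)$. Thus $\rho\circ\eta_\nu'=\sigma(\iota',z^\nu,a^\nu)$ over $U$, with holomorphic maps $(z^\nu,a^\nu)\to0$. Restricting \eqref{eq:spray} to $Z$, we see that
\[
P_\nu^s=\phi_1^{z_1^\nu(s)}\circ\dots\circ\phi_\ell^{z_\ell^\nu(s)}
\]
has the required properties.
\end{proof}

For the rest of this section, let $Z$ be finite over $W$, and put $S=\C\times W$ and $\tilde Z=\C\times Z$. Let $\Gamma$ be a holomorphic embedding of $\tilde Z$ which equals $\iota$ for $t=0$. A \emph{box} is a set $Q=\overline\Delta\times L$, where $\Delta\subset\C$ is a disc centered at $0$ and $L\subset W$ is compact and $\hol(W)$-convex. A \emph{lift near $Q$} is a holomorphic map $H$ from a neighborhood of $Q$ to $\Aut(X)$ such that $H^{0,w}=\Id$ and $H\iota=\Gamma$.

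\begin{lemma}\label{lem:runge}
Let $Q\subset Q'$ be boxes, with $Q$ possibly empty, and let $K\subset X$ be compact. Every lift $H$ near $Q$ can be approximated uniformly on $Q\times K$ by lifts near $Q'$.
\end{lemma}

\begin{proof}
Choose neighborhoods $\Omega\subset\Omega'\Subset S$ of $Q$ and $Q'$, each the product of a disc centered at $0$ and a Stein Runge open set, with $H$ defined on $\Omega$. Let $Z_\Gamma\subset S\times X$ be the image of the closed embedding $(\pi,\Gamma)$. The derivative $\partial_t\Gamma$ defines a section $\xi$ of the coherent sheaf $\mathcal F=\pi_*(TX|_{Z_\Gamma})$ on $S$. By Lemma \ref{lem:span} and Nakayama's lemma, finitely many complete fields define a surjection $\Theta:\hol^\ell\to\mathcal F$ over $\Omega'$.

The holomorphic family of fields $V_0=\partial_tH\circ H^{-1}$ restricts to $\xi$ over $\Omega$. By the Oka--Weil theorem and the density property, it is the locally uniform limit on $\Omega\times X$ of a sequence $V_\nu$ of finite sums of complete fields with coefficients in $\hol(S)$. The sections $\xi-V_\nu|_{Z_\Gamma}$ tend to zero over $\Omega$. By Theorem B and the open mapping theorem, we can write them as $\Theta(c_\nu)$ with $c_\nu\in\hol(\Omega')^\ell$, and over $\Omega$ also as $\Theta(c'_\nu)$ with $c'_\nu\to0$. Approximate $c_\nu-c_\nu'$ on $Q$ by a section of $\ker\Theta$ over $\Omega'$, and subtract this section from $c_\nu$. In this way we achieve $c_\nu\to0$ on $Q$.

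Adding the corresponding combination of complete fields to $V_\nu$, we obtain
\[
V^{t,w}=\sum_{i=1}^r a_i(t,w)\,\vartheta_i,\qquad a_i\in\hol(\Omega'),\quad \vartheta_i\text{ complete}.
\]
This family restricts to $\xi$ over $\Omega'$, and it is as close as we wish to $V_0$ on any given compact subset of $Q\times X$.

Let $\Phi^{t,w}$ be the time-one map of the equation
\begin{equation}\label{eq:ode}
dx/d\tau=t\,V^{\tau t,w}(x),\qquad 0\le\tau\le1.
\end{equation}
It is holomorphic and fiberwise injective on an open set $\mathcal D\subset\Omega'\times X$. If $V$ is close enough to $V_0$, then $Q\times K\subset\mathcal D$ and $\Phi$ is close to $H$ there. We fix such a $V$.

For $x\in|Z_w|$, the curve $\tau\mapsto\Gamma^{\tau t,w}(x)$ solves \eqref{eq:ode}, so $\mathcal D$ contains $|\tilde Z_{\Omega'}|$. Moreover, $\Phi=\Gamma$ on the complex space $\tilde Z_{\Omega'}$. Indeed, both maps solve $\partial_tu=V^{t,w}(u)$ with initial value $\iota$. On each infinitesimal neighborhood of a point of $Z$ this is a finite system of ordinary differential equations, so the two maps agree there. By Krull's intersection theorem they are equal.

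We now approximate $\Phi$ by automorphisms using Euler's method, as in \cite{AL,FR}. Let $\psi_i$ be the flow of $\vartheta_i$, and put
\[
\Phi_\nu^{t,w}=E_{\nu-1}\circ\dots\circ E_0,\qquad
E_j=\psi_1^{\frac t\nu a_1(\frac{jt}\nu,w)}\circ\dots\circ\psi_r^{\frac t\nu a_r(\frac{jt}\nu,w)}.
\]
The maps $\Phi_\nu:\Omega'\to\Aut(X)$ are holomorphic and equal $\Id$ for $t=0$. They converge to $\Phi$ locally uniformly on $\mathcal D$ (see \cite[Section 4.8]{F}). Their inverses therefore converge to $\Phi^{-1}$ on the image of $\mathcal D$, which is a neighborhood of $Z_\Gamma$ over $\Omega'$. Hence $\Phi_\nu^{-1}\Gamma\to\iota$ on $\tilde Z_{\Omega'}$.

Lemma \ref{lem:small} gives maps $P_\nu\to\Id$ on a fixed neighborhood of $Q'$ with $P_\nu\iota=\Phi_\nu^{-1}\Gamma$. In particular $P_\nu^{0,\cdot}\iota=\iota$. Thus
\[
H_\nu^{t,w}=\Phi_\nu^{t,w}\circ P_\nu^{t,w}\circ(P_\nu^{0,w})^{-1}
\]
is a lift near $Q'$, and $H_\nu\to\Phi$ uniformly on $Q\times K$.
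\end{proof}

\section{Proof}\label{sec:proof}

The remaining ingredient is step (iii), an Oka principle with interpolation for embeddings of $Z$.

\begin{proposition}\label{prop:oka}
Let $Z\subset S\times X$ be finite over $S$, let $S_0\subset S$ be a closed subvariety, and let $\gamma:Z_{S_0}\to X$ be holomorphic. Let $\bh$ be a formal embedding of $Z$ which is induced by $\gamma$ over $S_0$. Then $\bh$ is homotopic to a holomorphic embedding $\Gamma$ of $Z$ with $\Gamma=\gamma$ on $Z_{S_0}$.
\end{proposition}

The space $Z'$ is only available over relatively compact sets, so we choose a new one at each step of an induction. The step is the following lemma.

\begin{lemma}\label{lem:step}
In the setting of Proposition \ref{prop:oka}, let $Q\subset Q'$ be $\hol(S)$-convex compact sets. Suppose that near $Q$ the formal embedding $\bh$ is induced by a holomorphic map $\Gamma$ which agrees with $\gamma$ over $S_0$. Then there is a homotopy of formal embeddings from $\bh$ to some $\bh'$, fixed over $S_0$, such that near $Q'$ the formal embedding $\bh'$ is induced by a holomorphic map $\Gamma'$ which agrees with $\gamma$ over $S_0$. The homotopy can be taken arbitrarily small over $Q$, and $\Gamma'$ arbitrarily close to $\Gamma$ in $\hol(Z_{\mathring Q})^m$.
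\end{lemma}

\begin{proof}
\emph{Step 1: we make $\bh$ holomorphic near $Q\cup S_0$.} Extend $\gamma$ to a holomorphic map $g:Z\to\C^m$. Near $Q$, the components of $\Gamma-g$ are sections of the coherent sheaf $\mathcal I_{S_0}\cdot\pi_*\hol_Z$. By the Oka--Weil theorem for this sheaf, we may choose $g$ as close to $\Gamma$ near $Q$ as we wish.

With $\varepsilon$ from Lemma \ref{lem:stable}, we then have $\|g-\bh\|_s<\varepsilon(s)$ on $Q\cup S_0$, and so on a neighborhood of this set. Let $\chi:S\to[0,1]$ be continuous, supported in that neighborhood and equal to $1$ near $Q\cup S_0$. Then $\rho\circ(\bh+\tau\chi(g-\bh))$ is a homotopy of formal embeddings, fixed over $S_0$ and small over $Q$. Replace $\bh$ by its end point and $\Gamma$ by $\rho\circ g$. Now $\Gamma$ induces $\bh$ near $Q\cup S_0$.

\emph{Step 2: we extend $h$ off $Z$.} The map $h$ extends continuously to a neighborhood $M$ of $|Z|$ in $S\times X$. By Siu's theorem \cite[Theorem 3.1.1]{F} we may take $M$ Stein. The map $z\mapsto(\pi(z),z)$ identifies $Z$ with a subspace of $S\times M$ which is finite over $S$. Choose a Stein open set $U$ with $Q'\subset U\Subset S$. By the choice of $M$, there is a continuous map $\hat h:U\times M\to X$ which equals $h$ on $|Z_U|$.

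The set $E=Q\cup(S_0\cap U)$ has a Stein neighborhood $\Omega\subset U$ over which $\Gamma$ induces $\bh$ \cite[Theorem 3.2.1]{F}. Extending $\Gamma$ to a holomorphic map $\Omega\times M\to\C^m$ and composing with $\rho$, we get a holomorphic extension of $\Gamma$ to a neighborhood of $|Z_\Omega|$, with values in $X$. Using convex combinations and $\rho$, we deform $\hat h|_{\Omega\times M}$, relative to $|Z_\Omega|$, to agree with this extension near $|Z_\Omega|$. Theorem \ref{oka}(b) deforms it further, still relative to $|Z_\Omega|$, to a holomorphic map $G:\Omega\times M\to X$ with $G|_{Z_\Omega}=\Gamma$. After inserting a cut-off function of $s$ into the parameter of this homotopy, we may assume that $\hat h=G$ over a neighborhood of $E$.

\emph{Step 3: we pass to a section of $\mathcal Y$.} Take $Z'\subset U\times M$ from Lemma \ref{lem:envelope}, form $A$ and $\mathcal Y$, and take $\varepsilon$ from Lemma \ref{lem:stable} for the present $\bh$. For $s\in U$, let $C_s$ be the set of all $f\in A_s^m$ such that
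\[
\big\|f|_{Z_s}-\bh\big\|_s<\varepsilon(s),\qquad |f-\hat h|<\dist(\hat h,\C^m\setminus\mathcal T)\ \text{ on }|Z'_s|.
\]
This set is convex. It is nonempty, because a map on the zero-dimensional space $Z'_s$ can be given arbitrary values at the points and arbitrary complex linear differentials on the spaces $T_xZ_s$. The union of the $C_s$ is open in $A^m$, since $|Z'|$ and $\Sigma$ are proper over the base. Near $E$, the map $G$ defines a section of this union. A partition of unity therefore gives a continuous section $f$ of $A^m$ with $f(s)\in C_s$ for all $s$ and $f=G$ near $E$.

Now $f_0=\rho\circ f$ is a continuous section of $\mathcal Y$ which is holomorphic near $E$. Over $U$, the homotopy $\rho\circ(\bh+\tau(f-\bh))$ joins $\bh$ to the formal embedding induced by $f_0$, and it is fixed near $E$.

\emph{Step 4: we apply Gromov's theorem.} By Lemma \ref{lem:elliptic} and Theorem \ref{oka}(a), there is a homotopy of sections $f_\tau$ of $\mathcal Y$, fixed on $S_0\cap U$ and small on $Q$, with $f_1$ holomorphic. Then $f_1$ is a holomorphic map $Z'\to X$; let $\Gamma'$ be its restriction to $Z_U$. The holomorphic sections $f_1$ and $G$ of the vector bundle $A^m$ agree on $S_0\cap U$ and are uniformly close on $Q$. Hence $\Gamma'=\gamma$ on $Z_{S_0\cap U}$, and $\Gamma'$ is close to $\Gamma$ in $\hol(Z_{\mathring Q})^m$.

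The homotopy from Step 3, followed by the one induced by $f_\tau$, is a homotopy $\bh_\tau$ of formal embeddings over $U$. Replace $\tau$ by $\tau\chi'(s)$, where $\chi':U\to[0,1]$ is continuous, has compact support and equals $1$ near $Q'$. The resulting homotopy extends by $\bh$ to all of $S$ and has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:oka}]
Exhaust $S$ by $\hol(S)$-convex compact sets $Q_j\subset\mathring Q_{j+1}$ with $Q_0=\emptyset$. Starting from $\bh_0=\bh$, Lemma \ref{lem:step} gives formal embeddings $\bh_j$, induced near $Q_j$ by holomorphic maps $\Gamma_j$, and homotopies from $\bh_j$ to $\bh_{j+1}$.

Choose $\Gamma_{j+1}$ within $2^{-j}$ of $\Gamma_j$ in fixed complete metrics on the spaces $\hol(Z_{\mathring Q_i})^m$, $i\le j$. Let $\delta_i\in(0,1]$ be a lower bound for $|D\bh_i|$ over $Q_i$, and choose the $j$-th homotopy to stay within $2^{-j-2}\min_{i\le j}\delta_i$ of $\bh_j$ over $Q_j$.

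Then the $\Gamma_j$ converge to a holomorphic map $\Gamma:Z\to X$ which extends $\gamma$. We have $|D\Gamma|\ge\delta_i/2$ over $Q_i$, so $\Gamma$ is an embedding. Running the $j$-th homotopy on $[1-2^{-j},1-2^{-j-1}]$ gives a homotopy of formal embeddings which extends continuously by $\Gamma$ at time $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{prop:oka} with $S=W$ and $S_0=\emptyset$. Clearly (a) implies (b). If $F_\tau$ is a homotopy from $\Id$ to a map as in (b), then $F_\tau^w\circ\gamma_0^w$ is a homotopy of formal embeddings by \eqref{eq:D}. So (b) implies (c).

Assume (c), and let $\bh_\tau$ be a homotopy from $\gamma_0$ to $\gamma_1$. Put $S=\C\times W$ and $S_0=\{0,1\}\times W$, and let $r:\C\to[0,1]$ be a continuous retraction. The family $\bh_{r(t)}$ is a formal embedding of $\tilde Z=\C\times Z$. Proposition \ref{prop:oka} gives a holomorphic embedding $\Gamma$ of $\tilde Z$ which equals $\gamma_0$ for $t=0$ and $\gamma_1$ for $t=1$. Replacing $Z$ by its isomorphic image under $(\pi,\gamma_0)$, we may now assume that $\gamma_0=\iota$. We are then in the setting of Lemma \ref{lem:runge}.

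Fix a complete metric $d$ inducing the topology of $\Aut(X)$, and exhaust $S$ by boxes $Q_j\subset\mathring Q_{j+1}$ with $Q_0=\emptyset$. For continuous maps $Q_j\to\Aut(X)$, uniform convergence with respect to $d$ is the same as uniform convergence on compact subsets of $Q_j\times X$. So Lemma \ref{lem:runge} inductively gives lifts $H_j$ near $Q_j$ with
\[
d(H_{j+1}^s,H_j^s)<2^{-j},\qquad s\in Q_j.
\]
They converge to a holomorphic map $F:S\to\Aut(X)$ with $F^{0,\cdot}=\Id$ and $F\iota=\Gamma$. Setting $t=1$ gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $F$ be a continuous solution. The group $\Aut(\C^n)$ deformation retracts onto $\GL_n(\C)$ \cite[Lemma 2.1]{FrancFinnur}. By Grauert's Oka principle, $F$ is therefore homotopic to a holomorphic map $G:W\to\GL_n(\C)$. The family $FG^{-1}$ satisfies (b) for the pair $G\gamma_0,\gamma_1$. Theorem \ref{main} then gives a holomorphic solution.

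For the last assertion, take $m=n$. For a complex $n\times n$ matrix $R$, consider the homotopy
\[
\gamma_\tau=(1-\tau)\gamma_0+\tau\gamma_1+\tau(1-\tau)R\,\iota,\qquad 0\le\tau\le1.
\]
For $0<\tau<1$, the vanishing of $D\gamma_\tau$ at $(w,x,y,v)$ prescribes $Rv$. It thus confines $R$ to an affine space of complex dimension $n^2-n$. This space depends only on $\tau$ and $(w,x,y)$ if $x\neq y$, and only on $\tau$ and $(w,x,\C v)$ if $x=y$. These triples range over complex spaces of dimension at most $\dim Z$ and $\dim Z+e-1$ respectively, and both numbers are at most $n-1$.

Stratifying these spaces, we see that the matrices $R$ for which some $D\gamma_\tau$ has a zero lie in countably many smooth images of manifolds of real dimension at most
\[
1+2(n-1)+2(n^2-n)=2n^2-1.
\]
So for almost every $R$ the homotopy $\gamma_\tau$ satisfies (c).
\end{proof}

\section{Discussion and Questions}\label{sec:disc}

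For distinct points, the criterion of \cite{K-R} asks only for a homotopy of continuous maps which are injective on fibers. Once points collide this is not enough, even if $Z$ is reduced.

\begin{example}
Let $X=\C^2$ and $W=\C^*\times\C$, with coordinates $(u,w)$. Let $Z$ be the reduced union of the graphs $x=(0,0)$, $x=(w,0)$ and $x=(0,w)$, and let $\gamma(u,w,x)=(ux_1,x_2)$. The space of ordered triples of distinct points of $\C^2$ is simply connected. So the map $u\mapsto((0,0),(u,0),(0,1))$ is homotopic in this space to its value at $u=1$. Multiplying this homotopy by $w$ joins $\gamma$ to $\iota$ through continuous maps $|Z|\to X$ which are injective on fibers.

Over $w=0$, however, the tangent space of the fiber is $\C^2$, and $\gamma$ induces on it the map $u\mapsto\operatorname{diag}(u,1)$. This map is not null-homotopic in $\GL_2(\C)$. Hence (c) fails for the pair $\iota,\gamma$, and so does (a).
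\end{example}

Properness of $Z\to W$ cannot be weakened to finiteness of the fibers. Consider the curve $Z=\{wx_1=1,\ x_2=0\}\subset\C\times\C^2$, whose fibers have at most one point. The constant map $\gamma=0$ is homotopic to $\iota$. But $(\pi,\gamma)(Z)$ is not closed, so no family of automorphisms restricts to $\gamma$.

Theorem \ref{main} concerns families of automorphisms which are homotopic to the identity. Corollary \ref{cor} removes this restriction for $X=\C^n$, but we have not been able to remove it in general.

\begin{question}
Let $X$ be a Stein manifold with the density property and $W$ a Stein manifold. Is every continuous map $W\to\Aut(X)$ homotopic to a holomorphic one?
\end{question}

For $X=\C^n$ this is part of the Oka principle of Forstneri\v c and L\'arusson \cite{FrancFinnur}. Whenever the answer is positive, the proof of Corollary \ref{cor} shows that every interpolation problem which is finite over $W$ and has a continuous solution also has a holomorphic one.

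\end{document}
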